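\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[A two-component Burgers type hierarchy]
{The bi-Poisson factorization and the global solvability problem for a
two-component hierarchy of Burgers type dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursion operator $\Phi$ of the system $u_t=u_{xx}+2uu_x+v_x$,
$v_t=(uv)_x$ is studied. The power $\Phi^n$ is shown to be a quotient of two
compatible Poisson operators exactly when $n$ is even and $\exp(2\int u\,dx)$
is adjoined to the coefficients. This solves a problem posed by Blackmore,
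Prykarpatski, \"Oz\c{c}a\u{g} and Soltanov. All rational factors are found,
and the odd order flows are shown to be multi-Hamiltonian. With three or more
components no power factorizes. It is also proved that a solution with Schwartz
data is global if and only if $v$ is initially nonnegative. The blow-up rate
and the small data lifespan are determined.
\end{abstract}
\maketitle

\section{Introduction}

The symmetry classification of polynomial evolution systems \cite{Fo,TW}
contains the two-component Burgers type dynamical system
\begin{equation}\label{sys}
\left.\begin{array}{l}
u_t=u_{xx}+2uu_x+v_x\\ v_t=(uv)_x
\end{array}\right\}=:K[u,v],
\end{equation}
which we consider on the Schwartz manifold $M=\mathcal S(\mathbb R;\mathbb R^2)$.
With $D:=D_x$, its recursion operator \cite{Ma,Fo} is
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}D+DuD^{-1}&1\\ DvD^{-1}&0\end{pmatrix}.
\end{equation}
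It generates the flows $K_n=\Phi^{n-1}(u_x,v_x)^\intercal$, $n\ge1$. Here $K_2=K$ and
\[
K_3=D\bigl(u_{xx}+3uu_x+u^3+v_x+2uv,\ v(u_x+u^2+v)\bigr)^\intercal .
\]
Ma and Zhou \cite{MZ} introduced multi-component hierarchies of this kind and
remarked that in general they have no simple Hamiltonian structure.

Blackmore, Prykarpatski, \"Oz\c{c}a\u{g} and Soltanov \cite{BPOS} constructed a
matrix Lax representation of \eqref{sys}. They found only two local conserved
quantities, and inferred that \eqref{sys} is not Hamiltonian and that $\Phi$ is
not a quotient of Poisson operators. They asked whether some \emph{power} of
$\Phi$ has such a factorization once nonlocal quantities are allowed. The model
for this question is the scalar Burgers hierarchy, whose odd flows are
Hamiltonian by a result of Tasso \cite{Ta}. Other bi-Hamiltonian systems of
Burgers type are studied in \cite{TT1,TT2,KP}. To our knowledge the question for
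\eqref{Phi} has remained open. Our main theorem answers it completely.

Let $w$ be the nonlocal variable defined by $w_x=uw$, and put
\begin{equation}\label{pair}
\begin{split}
\vartheta_0&=-D\begin{pmatrix}0&-w^{-2}\\ w^{-2}&w^{-1}Dw^{-1}\end{pmatrix}D,\\
\vartheta_1&=-D\begin{pmatrix}w^{-1}Dw^{-1}&-vw^{-2}\\ vw^{-2}&0\end{pmatrix}D .
\end{split}
\end{equation}
Let $\F$ be \emph{any} differential field containing $u$ and $v\neq0$, with field
of constants $C\supset\mathbb C$. It may contain arbitrary nonlocal variables. We
write $w^{-2}\in\F$ if $f_x=-2uf$ has a nonzero solution in $\F$. An operator over
$\F$ means a matrix pseudo-differential operator with coefficients in $\F$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] One has $\Phi^2=\vartheta_1\vartheta_0^{-1}$. The operators
$\vartheta_k=\Phi^{2k}\vartheta_0$, $k\in\mathbb Z$, are differential, Poisson
and mutually compatible. There are linearly independent functionals
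\[
H_0=\tfrac12\int w^2dx,\qquad H_1=\tfrac12\int w^2(v-u^2)\,dx,\qquad H_2,\ \dots,
\]
in involution with respect to every $\vartheta_j$, such that
\[
K_{2j+2k-1}=\vartheta_j\grad_{(u,v)}H_k\qquad(j,k\ge0,\ j+k\ge1).
\]
\item[(ii)] Let $n\ge1$. A factorization $\Phi^n=\vartheta\eta^{-1}$ with
skew-adjoint operators $\vartheta,\eta$ over $\F$ exists if and only if $n$ is
even and $w^{-2}\in\F$.
\item[(iii)] If $\eta$ is a rational operator in such a factorization, then
$\eta=r(\Phi^2)\vartheta_0$ for a rational function $r$ with coefficients in $C$.
\item[(iv)] Let $D_t$ be a $\mathbb C$-linear derivation of $\F$ which commutes
with $D$ and for which \eqref{sys} holds. Then the Noether equation
$D_t\eta=K'\eta+\eta K'^*$ has no invertible solution and no nonzero rational
solution over $\F$.
\item[(v)] For the $(m+1)$-component analogue $\Phi_m$ of $\Phi$, defined in
Section~\ref{S2}, with $m\ge2$, no power $\Phi_m^n$, $n\geq 1$, is a quotient of
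skew-adjoint operators over any differential field.
\end{enumerate}
\end{theorem}

A time-independent Poisson operator of a Hamiltonian system satisfies the
Noether equation. So (iv) proves the non-Hamiltonian property asserted in
\cite{BPOS} for all invertible or rational structures, whatever nonlocal variables
are adjoined. It also shows that the factorization does not come from a Hamiltonian
form of \eqref{sys} itself. Instead, \eqref{sys} is a gradient flow that shifts
both sequences: $D_tH_k=2H_{k+1}$ and $L_K\vartheta_k=-2\vartheta_{k+1}$.

The analysis in \cite{BPOS} assumes a priori that \eqref{sys} has smooth solutions
for $t\in\mathbb R_+$. Our second theorem determines the data for which this is true.
Write $v^-=\max(-v,0)$.

\begin{theorem}\label{T2}
Let $T_*$ be the lifespan of the solution of \eqref{sys} with data
$(u_0,v_0)\in M$. Then $T_*=\infty$ if and only if $v_0\ge0$ everywhere. If
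$\nu:=\max v_0^->0$ and $\kappa:=\exp\|u_0\|_{L^1}$, then
\begin{equation}\label{life}
T_*\le\max\Bigl\{\frac{2\kappa}{\nu},\
\frac{16\kappa^3}{\pi^2}\Bigl(\int (v_0^-)^{1/4}dx\Bigr)^4\Bigr\},
\end{equation}
the component $u$ is bounded on $\mathbb R\times[0,T_*)$, and
\begin{equation}\label{rate}
\min_x v(x,t)=-\frac{1+O(\sqrt{T_*-t})}{T_*-t}\qquad\text{as }t\uparrow T_* .
\end{equation}
For the data $\varepsilon(u_0,v_0)$ the lifespan is
$(1+O(\sqrt\varepsilon))/(\varepsilon\nu)$ as $\varepsilon\downarrow0$.
\end{theorem}

Global existence for $v_0\ge0$ is the easier half. The substance of
Theorem~\ref{T2} is the converse: any negative part of $v_0$, however small,
causes blow-up, whatever the rest of the data may be.

\section{Differential-algebraic preliminaries}\label{S2}

\subsection{Poisson operators}
Introduce potentials by $u=\theta_x$, $v=y_x$, so that $w=e^\theta$. Let $\A$ be
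the algebra of smooth functions of $x,\theta,y$ and finitely many derivatives,
defined for $v\ne0$. Functionals are elements of $\A/D\A$, and
$\langle\alpha,X\rangle=\int\alpha^\intercal X\,dx$. A column
$X=(a,b)^\intercal\in\A^2$ is identified with the derivation that commutes with $D$
and satisfies $X(x)=0$, $X(\theta)=a$, $X(y)=b$. It acts on operators
coefficientwise.

A skew-adjoint differential operator $P$ is Poisson if and only if
\cite[\S7.1]{Ol}
\begin{equation}\label{jac}
\langle\alpha,(P\beta)(P)\gamma\rangle+\text{cyclic permutations}=0
\qquad\text{for all }\alpha,\beta,\gamma\in\A^2 .
\end{equation}
The symbol $\grad$ without a subscript denotes the variational derivative in
$(\theta,y)$, so that $\grad=-D\grad_{(u,v)}$. Hence the bracket of $P$ is given in
the variables $(u,v)$ by the operator $-DPD$. We call the latter Poisson when $P$
is Poisson.

The next lemma is the variational form of a classical fact: a bivector parallel for
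a torsion-free connection is Poisson. Connections were brought into the theory of
Hamiltonian operators by Dubrovin and Novikov \cite{DN}.

\begin{lemma}\label{L1}
Let differential operators $\Gamma_X$, $X\in\A^2$, satisfy $\Gamma_XY=\Gamma_YX$.
If a skew-adjoint differential operator $P$ satisfies
\begin{equation}\label{par}
X(P)+\Gamma_XP+P\Gamma_X^*=0\qquad\text{for all }X\in\A^2,
\end{equation}
then $P$ is Poisson.
\end{lemma}

\begin{proof}
By \eqref{par}, the skew-adjointness of $P$ and the symmetry of $\Gamma$,
\[
\langle\alpha,(P\beta)(P)\gamma\rangle
=-\langle\alpha,\Gamma_{P\beta}P\gamma\rangle
+\langle\gamma,\Gamma_{P\alpha}P\beta\rangle .
\]
The two pairings on the right differ by a cyclic permutation, so they cancel in
\eqref{jac}.
\end{proof}

\subsection{Spectral representations}
Let $m\geq1$ and let $\F$ contain $u$ and nonzero elements $v_1,\dots,v_m$. Put
\[
U(\lambda)=u-\lambda+\sum_{j=1}^m v_j\lambda^{-j}.
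\]
For $m=1$ and $v_1=v$ this is the potential of the Lax operator in \cite{BPOS}.
Define $R_m$ on columns $z=(z_0,\dots,z_m)^\intercal$ by
\[
(R_mz)_0=(D+u)z_0+z_1,\qquad (R_mz)_j=v_jz_0+z_{j+1}\quad(1\le j\le m),
\]
where $z_{m+1}:=0$. Set $\Phi_m=DR_mD^{-1}$. Then $\Phi_1=\Phi$, and the second order
flow generated by $\Phi_m$ is
$u_t=(u_x+u^2+v_1)_x$, $v_{j,t}=(uv_j+v_{j+1})_x$, with $v_{m+1}:=0$.

The pseudo-differential operators $\sum_{j\le d}a_jD^j$, $a_j\in\F$, form a skew
field $\F((D^{-1}))$. It contains the skew field $\F(D)$ of quotients of
differential operators, whose elements are called \emph{rational}. Finitely many
rational operators have a common left denominator. Differential and weakly
nonlocal operators are rational.

Let $\partial$ denote the coefficientwise action of $D$ on Laurent series in
$\lambda$ or $\lambda^{-1}$, and let $\mathcal D=\partial+U(\lambda)$. On
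$\F((\lambda))$ the map $\mathcal D$ lowers the lowest exponent by exactly $m$. On
$\F((\lambda^{-1}))$ it raises the highest exponent by exactly $1$. In both cases
$\mathcal D=U(1+U^{-1}\partial)$ is inverted by a Neumann series, and the sums
$\sum_{j\le d}a_j\mathcal D^j$ converge formally. From
$\mathcal Df=f\mathcal D+f_x$ we get
\[
\mathcal D^{-1}f=\sum_{i\ge0}(-1)^i(D^if)\,\mathcal D^{-1-i},\qquad f\in\F .
\]
Thus $D\mapsto\mathcal D$ defines representations of $\F((D^{-1}))$ on both
spaces. They commute with multiplication by Laurent series with constant
coefficients. Whenever an operator is applied to a series, one of these
representations is meant.

Put $e=(1,\lambda^{-1},\dots,\lambda^{-m})^\intercal$. Since
$(R_m^*z)_0=(u-D)z_0+\sum_jv_jz_j$ and $(R_m^*z)_j=z_{j-1}$, in both representations
\begin{equation}\label{eig}
R_m^*e=\lambda e .
\end{equation}

\begin{lemma}\label{L2}
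Let $m=1$. If a row $(p,q)$ of rational operators annihilates $e$ in one of the two
representations, then $p=q=0$.
\end{lemma}

\begin{proof}
After multiplication by a common left denominator, $p$ and $q$ are differential. A
nonzero differential operator of order $d$ maps $1$ to a Laurent polynomial with
extreme exponents $d$ and $-d$, whose sum is $0$. If $q\neq0$, the extreme
exponents of $\lambda^{-1}q\cdot1$ have sum $-2$. Hence
$p\cdot1+\lambda^{-1}q\cdot1=0$ forces $q=0$ and $p=0$.
\end{proof}

\section{The bi-Poisson factorization analysis of the recursion operator}

\subsection{Construction of the factors}
Write $R=R_1$. Then
\[
R=\begin{pmatrix}D+u&1\\ v&0\end{pmatrix},\qquad
R^{-1}=\begin{pmatrix}0&v^{-1}\\ 1&-(D+u)v^{-1}\end{pmatrix}
\]
are both differential operators. For $X=(a,b)^\intercal$ and $k\in\mathbb Z$ define
\[
Q=w^{-2}\diag(1,-v),\qquad \Gamma_X=a+R^{-1}\circ b,\qquad P_k=R^{2k-1}Q .
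\]
Since $(D+u)w^{-2}=w^{-1}Dw^{-1}$, the operators $P_0$ and $P_1$ are the two
matrices displayed in \eqref{pair}. They are skew-adjoint. As $Q^*=Q$, it follows that
\begin{equation}\label{skew}
RQ=-QR^*,\qquad (R^jQ)^*=(-1)^jR^jQ\quad(j\in\mathbb Z).
\end{equation}

\begin{proposition}\label{P1}
For all $X,Y\in\A^2$,
\begin{equation}\label{three}
\Gamma_XY=\Gamma_YX,\qquad X(R)+[\Gamma_X,R]=0,\qquad
X(Q)+\Gamma_XQ+Q\Gamma_X^*=0 .
\end{equation}
Every finite linear combination of the operators $P_k$ is Poisson.
\end{proposition}

\begin{proof}
For $Y=(c,d)^\intercal$ we have
\[
\Gamma_XY=\bigl(ac+bd/v,\ \ ad+bc-(D+u)(bd/v)\bigr)^\intercal,
\]
which is symmetric in $X,Y$. Next,
\[
[\Gamma_X,R]=[a,R]+R^{-1}[b,R]
=-\begin{pmatrix}a_x&0\\0&0\end{pmatrix}-R^{-1}\begin{pmatrix}b_x&0\\0&0\end{pmatrix}
=-\begin{pmatrix}a_x&0\\b_x&0\end{pmatrix},
\]
and this is $-X(R)$. Finally, $Q$ commutes with multiplication by $a$ and $b$, and
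$Q(R^*)^{-1}=-P_0$. Therefore
\[
\Gamma_XQ+Q\Gamma_X^*=2aQ+[P_0,b]=2aQ+\diag(0,w^{-2}b_x)=-X(Q).
\]
This proves \eqref{three}. By the Leibniz rule, $X(R^j)=-[\Gamma_X,R^j]$ and every
$R^jQ$ satisfies \eqref{par}. Condition \eqref{par} is linear in $P$, and the
$P_k$ are skew-adjoint by \eqref{skew}. So Lemma~\ref{L1} applies.
\end{proof}

For $k\ge0$ the operator $P_k=R^{2k}P_0$ does not involve $v^{-1}$, so it is
Poisson without the restriction $v\neq0$.

Let $E=(1,0)^\intercal$ and $Z_n=R^nE$. Then $Z_1=(u,v)^\intercal$,
$Z_2=(u_x+u^2+v,\,uv)^\intercal$ and $K_n=DZ_n$. With $G=Q^{-1}$ define
\[
H_k=\tfrac12\langle GE,Z_{2k}\rangle,\qquad k\ge0 .
\]
The density of $H_k$ is $w^2/2$ times the first component of $Z_{2k}$. Integration
by parts gives the expression for $H_1$ in Theorem~\ref{T1}.

\begin{proposition}\label{P2}
The Fr\'echet derivative of $Z_n$ is $Z_n'=R^n-\Gamma_{Z_n}$, and
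\[
Q\grad H_k=Z_{2k},\qquad P_j\grad H_k=Z_{2j+2k-1}.
\]
For odd $n$ one has $Z_n(H_k)=0$ and $L_{Z_n}P_k=0$. For $n=2l$ one has
$Z_n(H_k)=2H_{k+l}$ and $L_{Z_n}P_k=-2P_{k+l}$.
\end{proposition}

\begin{proof}
Since $\Gamma_XE=\Gamma_EX=X$, we get from \eqref{three}
\[
X(Z_n)=-[\Gamma_X,R^n]E=R^nX-\Gamma_XZ_n=(R^n-\Gamma_{Z_n})X .
\]
Also $X(G)=G\Gamma_X+\Gamma_X^*G$, and $(GR^j)^*=(-1)^jGR^j$ by \eqref{skew}. Hence
\begin{align*}
2X(H_k)&=\langle GX,Z_{2k}\rangle+\langle GE,\Gamma_XZ_{2k}\rangle
+\langle GE,R^{2k}X-\Gamma_XZ_{2k}\rangle\\
&=2\langle GZ_{2k},X\rangle .
\end{align*}
So $\grad H_k=GZ_{2k}$, which gives both displayed formulas. Taking $X=Z_n$ we
obtain $Z_n(H_k)=\langle E,GR^{2k+n}E\rangle$. This vanishes for odd $n$ and equals
$2H_{k+l}$ for $n=2l$. Finally, by \eqref{par} and \eqref{skew},
\begin{align*}
L_{Z_n}P_k&=Z_n(P_k)-Z_n'P_k-P_kZ_n'^*\\
&=-R^nP_k-P_k(R^*)^n=-(1+(-1)^n)R^nP_k .\qedhere
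\end{align*}
\end{proof}

\subsection{Obstructions}
Suppose that $\Phi_m^n=\vartheta\eta^{-1}$ with $\vartheta,\eta$ skew-adjoint.
Taking adjoints in $\vartheta=\Phi_m^n\eta$ gives
$\Phi_m^n\eta=\eta(\Phi_m^*)^n$. The invertible skew-adjoint operator
$P=-D^{-1}\eta D^{-1}$ therefore satisfies
\begin{equation}\label{int}
R_m^nP=P(R_m^*)^n .
\end{equation}

\begin{proposition}\label{P3}
Let an operator $P$ over $\F$ satisfy \eqref{int}, and suppose that $Pe\neq0$ in
$\F((\lambda))^{m+1}$. Then $m=1$, $n$ is even, $w^{-2}\in\F$, and
$Pe=c(\lambda)Qe$ with $c\in C((\lambda))$.
\end{proposition}

\begin{proof}
By \eqref{eig}, $z=Pe$ satisfies $R_m^nz=\lambda^nz$. Hence
$z=\sum_{\zeta^n=1}z^\zeta$, where
\[
z^\zeta=\frac1n\sum_{j=0}^{n-1}(\zeta\lambda)^{-j}R_m^jz,\qquad
R_mz^\zeta=\zeta\lambda z^\zeta .
\]
Take $\zeta$ with $z^\zeta\ne0$, and put $f=z^\zeta_0$. The last $m$ rows of the
eigenvalue equation give
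\[
z^\zeta_j=f\sum_{i=j}^mv_i(\zeta\lambda)^{j-1-i},\qquad 1\le j\le m,
\]
so $f\ne0$. The first row then becomes
\begin{equation}\label{key}
\partial f+\bigl(U(\lambda)+U(\zeta\lambda)\bigr)f=0 .
\end{equation}
The series $\partial f/f$ contains no negative powers of $\lambda$. Therefore
$(1+\zeta^{-j})v_j=0$, that is $\zeta^j=-1$, for $j=1,\dots,m$. This is impossible
for $m\ge2$. For $m=1$ it gives $\zeta=-1$, so $n$ is even and $z=z^\zeta$. Now
\eqref{key} reads $\partial f=-2uf$. Thus $w^{-2}\in\F$ and $f=c(\lambda)w^{-2}$
with constant coefficients. Finally,
$z=f\,(1,-v/\lambda)^\intercal=c(\lambda)Qe$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Since $\Phi=DRD^{-1}$, we have $\vartheta_k=-DP_kD$. The assertions about the
$\vartheta_k$ and the Hamiltonian representations follow from
Propositions~\ref{P1} and~\ref{P2}. The bracket of $H_i$ and $H_k$ defined by
$\vartheta_j$ is $\langle E,GR^{2i+2j+2k-1}E\rangle$, which vanishes because odd
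powers give skew-adjoint operators. The gradients $GZ_{2k}$ have different
differential orders, so the $H_k$ are linearly independent.

(ii) and (v). If $P$ is invertible then $Pe\ne0$. So Proposition~\ref{P3} gives
(v) and the necessity in (ii). Conversely, if $w^{-2}\in\F$, then all
$\vartheta_k$ are defined over $\F$ and $\Phi^{2k}=\vartheta_k\vartheta_0^{-1}$.

(iii) Now $P$ is rational and $Pe=c(\lambda)Qe$. Write $P=A^{-1}\tilde P$, where
$\tilde P$ is differential and $A\neq0$ is a scalar differential operator. The
first component of $cAQe=\tilde Pe$ has the form $cp=q$, where $p\neq0$ and $q$ are
Laurent polynomials over $\F$. Apply coefficientwise a $C$-linear map $\F\to C$
that does not annihilate $p$. This shows that $c\in C(\lambda)$.

By \eqref{eig} and \eqref{skew}, $RQe=-\lambda Qe$. For a nonzero polynomial $s$
over $C$, the matrix $s(-R)$ is invertible over $\F(D)$. Indeed, if a rational row
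$\rho$ satisfies $\rho\,s(-R)=0$, then $s(\lambda)\rho Qe=0$, and $\rho=0$ by
Lemma~\ref{L2}. Hence $c(-R)Q$ is a well-defined rational operator, and it maps $e$
to $c(\lambda)Qe$. By Lemma~\ref{L2}, $P=c(-R)Q$. Its adjoint is $c(R)Q$, so
$P^*=-P$ forces $c$ to be odd. Thus $P=r(R^2)P_0$ for a rational function $r$,
which is (iii).

(iv) We have $K'=DZ_2'D^{-1}$, where
\[
Z_2'=\begin{pmatrix}D^2+2uD&D\\ vD&uD\end{pmatrix}
=R^2-(u_x+u^2+v)-R^{-1}\circ uv .
\]
For $P=-D^{-1}\eta D^{-1}$ the Noether equation becomes $D_tP=Z_2'P+PZ_2'^*$. Work
in $\F((\lambda^{-1}))$, and put
\[
V=u_x+u^2+v+\lambda^{-1}uv-\lambda^2,\qquad \mathcal T=\partial_t+V,
\]
where $\partial_t$ is the coefficientwise action of $D_t$. The system \eqref{sys}
says that $\partial_tU=\partial V$. Hence $[\mathcal T,\mathcal D]=0$ and
$[\mathcal T,P]=D_tP$. By \eqref{eig}, $Z_2'^*e=-Ve=-\mathcal Te$. So $z=Pe$
satisfies $\mathcal Tz=Z_2'z$.

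If $z$ had a leading term $\sigma\lambda^d$ with $0\ne\sigma\in\F^2$, the
coefficient of $\lambda^{d+2}$ would give $-\sigma=\diag(1,0)\sigma$, which is
impossible. Thus $Pe=0$. Then $P$ is not invertible, and if it is rational it
vanishes by Lemma~\ref{L2}.
\end{proof}

\section{The global solvability analysis of the Burgers type dynamical system}

Below, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R)$. We use Duhamel's formula and
the bounds
\[
\|e^{tD^2}f\|_\infty\le(4\pi t)^{-1/2}\|f\|_1,\qquad
\|De^{tD^2}f\|_\infty\le t^{-1/2}\|f\|_\infty .
\]
We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}: a locally bounded
function $\phi\geq0$ with $\phi(t)\le A+A\int_0^t(t-s)^{-1/2}\phi(s)\,ds$ on
$[0,T)$, $T<\infty$, is bounded by a constant depending only on $A$ and $T$.

\begin{lemma}\label{L3}
For data in $M$ the system \eqref{sys} has a unique maximal smooth solution with
values in $M$. If its lifespan $T_*$ is finite, then $\|u\|_\infty+\|v\|_\infty$ is
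unbounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
The system is symmetric hyperbolic in $v$ and strongly parabolic in $u$. By the
local theory of such systems \cite{Ka}, data in $H^s$, $s\ge3$, give a unique solution
in $C([0,T];H^s)$, where $T>0$ depends only on a bound for their $H^s$ norm. For
$0\le j\le s$,
\begin{multline*}
\tfrac12\tfrac{d}{dt}\bigl(\|D^ju\|_2^2+\|D^jv\|_2^2\bigr)+\|D^{j+1}u\|_2^2\\
=\int\Bigl(-D^{j+1}u\,D^j(u^2+v)+D^jv\,[D^{j+1},u]v-\tfrac12u_x(D^jv)^2\Bigr)dx .
\end{multline*}
The Moser inequalities give $\|D^j(u^2)\|_2\lesssim\|u\|_\infty\|D^ju\|_2$ and
\[
\|[D^{j+1},u]v\|_2\lesssim\|u_x\|_\infty\|D^jv\|_2+\|v\|_\infty\|D^{j+1}u\|_2 .
\]
Hence $N_s=\|u\|_{H^s}^2+\|v\|_{H^s}^2$ satisfies
\[
N_s'\lesssim\bigl(1+\|u\|_\infty^2+\|v\|_\infty^2+\|u_x\|_\infty\bigr)N_s .
\]
The function $h=u_x+v$, an analogue of the effective viscous flux \cite{Ho}, solves
\[
h_t=h_{xx}+(2uh-uv)_x .
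\]
If $u$ and $v$ are bounded on a finite time interval, the Gronwall lemma bounds
$h$, hence $u_x$, hence every $N_s$. So the lifespan does not depend on $s$, and
the continuation criterion holds.

For a bounded weight $\rho>0$ with $|\rho_x|\le A\rho$, integration by parts gives
\[
\frac d{dt}\int\rho(u^2+v^2)\,dx\le A'\int\rho(u^2+v^2)\,dx,
\]
where $A'$ depends only on $A$, $\|u\|_\infty$ and $\|u_x\|_\infty$. Take
$\rho=(1+x^2)^k(1+\delta x^2)^{-k}$ and let $\delta\to0$. Interpolation with the
$H^s$ bounds shows that the solution stays in $M$.
\end{proof}

Put $y=\int_{-\infty}^xv\,dx$ and $w=\mathrm{const}\cdot\exp\int_{-\infty}^xu\,dx$.
Choose the constant so that $w_0=w(\cdot,0)$ has infimum $1$. Then
$1\le w_0\le\kappa$, and
\begin{equation}\label{wy}
w_t=w_{xx}+vw,\qquad y_t=uv .
\end{equation}
Let $\chi(\xi,t)$ solve $\chi_t=-u(\chi,t)$, $\chi(\xi,0)=\xi$. For $t<T_*$ it is an
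increasing diffeomorphism of $\mathbb R$. Write $\hat f(\xi,t)=f(\chi(\xi,t),t)$. Then
\[
\partial_t\chi_\xi=-\widehat{u_x}\,\chi_\xi,\qquad
\partial_t\hat v=\widehat{u_x}\,\hat v,\qquad
\partial_t\hat w=(\widehat{u_x}+\hat v)\,\hat w .
\]
It follows that $\hat v\chi_\xi=v_0$ and $\partial_t(\hat w\chi_\xi)=v_0\hat w$. Hence
\begin{equation}\label{B}
B:=\hat w\chi_\xi=w_0+v_0\int_0^t\hat w\,ds>0,\qquad \hat v=\frac{v_0\hat w}{B}.
\end{equation}
This is analogous to the Kazhikhov--Shelukhin representation of the density of a
viscous gas \cite{KS}. In particular, $\|v(t)\|_1=\|v_0\|_1=:\mu$ and $|y|\le\mu$.

\begin{proposition}\label{P4}
Let $T\le T_*$ be finite. Then $w$, $1/w$ and $u$ are bounded on
$\mathbb R\times[0,T)$, and $|\hat w(\xi,t)-\hat w(\xi,s)|\le A|t-s|^{1/2}$ there,
with $A$ independent of $\xi$.
\end{proposition}

\begin{proof}
By \eqref{wy},
\begin{equation}\label{wup}
\|w(t)\|_\infty\le\kappa+\mu\int_0^t\frac{\|w(s)\|_\infty}{\sqrt{4\pi(t-s)}}\,ds,
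\end{equation}
so $w$ is bounded. Since $(\partial_t-D^2)\ln w=u^2+v\ge-|v|$, we have
$\ln w\ge-\mu\sqrt{t/\pi}$.

Let $q=w_x+yw=(u+y)w$. From \eqref{wy},
\begin{align*}
q_t&=w_{xxx}+(vw)_x+vw_x+yw_{xx}+yvw,\\
q_{xx}&=w_{xxx}+(vw)_x+vw_x+yw_{xx}.
\end{align*}
Thus $q_t-q_{xx}=yvw$, and $\|yvw\|_1\le\mu^2\|w\|_\infty$. Hence $q$ is bounded,
and so is $u=q/w-y$.

Now $w_x=uw$ and $\|vw\|_1$ are bounded. Duhamel's formula started at time $s$
gives $\|w(t)-w(s)\|_\infty\lesssim|t-s|^{1/2}$. The last claim follows because
$\chi_t$ and $w_x$ are bounded.
\end{proof}

\begin{proposition}\label{P5}
If $\nu=\max v_0^->0$, then every $T\in(0,T_*)$ satisfies
\begin{equation}\label{main}
T\le\frac\kappa\nu+\sqrt{\frac T\pi}\int\min\{\kappa,Tv_0^-\}\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be the bounded solution of $g_t=g_{xx}-v^-g$, $g(\cdot,0)=1$, on
$\mathbb R\times[0,T]$. The coefficient $v^-$ is bounded and Lipschitz there. The
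maximum principle gives $0\le g\le\min\{1,w\}$. Together with $B>0$ this yields
\begin{equation}\label{abs}
v_0^-(\xi)\int_0^T\hat g(\xi,s)\,ds\le\min\{\kappa,Tv_0^-(\xi)\}
\qquad\text{for all }\xi .
\end{equation}
Put $I(s)=\int v^-g\,dx=\int v_0^-\hat g\,d\xi$. By Duhamel's formula,
\[
g(x,t)\ge1-\int_0^t\frac{I(s)\,ds}{\sqrt{4\pi(t-s)}}\qquad\text{for all }x .
\]
Choose $\xi_0$ with $v_0(\xi_0)=-\nu$, put $x=\chi(\xi_0,t)$, and integrate in $t$.
Using \eqref{abs} at $\xi_0$, we get
\[
\frac\kappa\nu\ge\int_0^T\hat g(\xi_0,t)\,dt\ge T-\sqrt{\frac T\pi}\int_0^TI(s)\,ds .
\]
Integrating \eqref{abs} in $\xi$ gives
$\int_0^TI\,ds\le\int\min\{\kappa,Tv_0^-\}\,d\xi$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $v_0\ge0$, then $B\ge1$. By \eqref{B} and Proposition~\ref{P4}, $u$ and $v$ are
bounded on finite time intervals. So $T_*=\infty$ by Lemma~\ref{L3}.

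Let $\nu>0$. Since $\min\{\kappa,Tv_0^-\}\le\kappa^{3/4}(Tv_0^-)^{1/4}$,
inequality \eqref{main} gives
\[
T\le\frac\kappa\nu+\pi^{-1/2}\kappa^{3/4}T^{3/4}\int(v_0^-)^{1/4}dx .
\]
The integral is finite for Schwartz data. One of the two terms on the right is at
least $T/2$, which proves \eqref{life}. The component $u$ is bounded on $[0,T_*)$ by
Proposition~\ref{P4}.

As $\hat w$ is bounded, $B$ extends continuously to $\mathbb R\times[0,T_*]$, with
$B\ge0$. Moreover $B\ge1/2$ for large $|\xi|$. If $B(\cdot,T_*)$ had no zero, $B$
would be bounded below by a positive constant. Then $v$ would be bounded, contrary
to Lemma~\ref{L3}. So $B(\xi_*,T_*)=0$ for some $\xi_*$, and necessarily
$v_0(\xi_*)<0$. For every $\xi$ with $v_0(\xi)<0$,
\[
B(\xi,t)=B(\xi,T_*)+|v_0(\xi)|\int_t^{T_*}\hat w\,ds,
\]
and therefore
\[
-\hat v(\xi,t)\le\frac{\hat w(\xi,t)}{\int_t^{T_*}\hat w(\xi,s)\,ds},
\]
with equality at $\xi_*$. By Proposition~\ref{P4}, the right-hand side equals
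$(1+O(\sqrt{T_*-t}))/(T_*-t)$ uniformly in $\xi$. This is \eqref{rate}.

For the data $\varepsilon(u_0,v_0)$, the constants $\kappa,\mu,\nu$ are replaced by
$\kappa^\varepsilon,\varepsilon\mu,\varepsilon\nu$. By \eqref{life},
$T_*=O(1/\varepsilon)$, so $\delta:=\varepsilon\mu\sqrt{T_*/\pi}=O(\sqrt\varepsilon)$.
Inequality \eqref{main} gives $(1-\delta)T_*\le\kappa^\varepsilon/(\varepsilon\nu)$.
Inequality \eqref{wup} gives $w\le\kappa^\varepsilon/(1-\delta)$. Hence
$B(\xi_*,T_*)=0$ implies $1\le\varepsilon\nu T_*\kappa^\varepsilon/(1-\delta)$.
Together these bounds show that $\varepsilon\nu T_*=1+O(\sqrt\varepsilon)$.
\end{proof}

\section{Conclusion}

The factorization problem of \cite{BPOS} has a positive answer with the least
exponent $2$. The nonlocal quantity $\exp(2\int u\,dx)$ is both necessary and
sufficient for it, and $\vartheta_0$ generates all rational factors. The odd flows
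are multi-Hamiltonian, and the even ones are gradient flows of the same functionals
for the metric $Q^{-1}$. The factorization does not extend to the operators
$\Phi_m$ with $m\geq2$.

On the Schwartz manifold, the sign of $v_0$ alone decides whether the solution of
\eqref{sys} is global. Some decay assumption is needed, since $u=0$, $v=-1$ is a
stationary solution. We do not know whether the same criterion holds for all smooth
integrable data.

\end{document}
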